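\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cT{{\mathcal T}}
\newcommand{\ov}{\overline}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\title[Short Kloosterman sums for almost all moduli]{Kloosterman sums below the square-root barrier for almost all moduli over every finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F_q$ be any finite field. We show that for almost all $F\in\F_q[T]$, incomplete Kloosterman sums modulo $F$ have a power saving on every interval of size $|F|^{1/4+\epsilon}$, for all invertible numerators at once. We reach the same exponent for Kloosterman sums over irreducible polynomials and with the M\"obius function. To our knowledge, power savings below the exponent $1/2$ were previously available only for large $q$ or for moduli with special factorizations. For odd $q$ and almost all square-free $F$, we also obtain a power saving for quadratic character sums on every interval of size $|F|^{\epsilon}$.
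\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Write $e_m(x)=\exp(2\pi ix/m)$, and let $\ov x$ be the inverse of $x$ modulo $m$. Completion and the Weil bound give a power saving in
\begin{equation}\label{eq:int1}
\sum_{\substack{M<x\le M+N\\ (x,m)=1}}e_m(a\ov x),\qquad (a,m)=1,
\end{equation}
once $N>m^{1/2+\epsilon}$. Lowering the exponent $1/2$ is a long-standing problem. It can be done when $m$ factors suitably \cite{HB}, and logarithmic savings are known for much shorter initial intervals \cite{Kar,BG}. The same barrier limits the sums over primes
\begin{equation}\label{eq:int2}
\sum_{\substack{x\le N\\ (x,m)=1}}\Lambda(x)e_m(a\ov x)
\end{equation}
studied in \cite{FM,FS,Baker}. Irving \cite{Irv} bounded the maximum of \eqref{eq:int2} over $a$ on average over $m$. This gives larger savings, but does not reach shorter sums.

Over $\F_q[T]$, what is known depends on the size of $q$. Sawin and Shusterman \cite{SS1,SS2,SS3} obtain power savings for character sums and Kloosterman sums of length $|F|^\epsilon$ to square-free moduli $F$, provided that $q$ is large in terms of $\epsilon$. Their bounds contain Betti numbers that grow exponentially with $\deg F$, and so become trivial over small fields. Bagshaw \cite{Bag} asked what can be proved with no such condition on $q$ and with arbitrary $F$. For the M\"obius analogue of \eqref{eq:int2} and odd $q$, he reached the exponent $1/2$ for each modulus, and he proved an analogue of Irving's theorem which is non-trivial above the exponent $3/4$.

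In this paper we lower the exponent to $1/4$ on average over the modulus, for every $q$, for the analogues of both \eqref{eq:int1} and \eqref{eq:int2}. The numerator and the interval may depend on the modulus in an arbitrary way. The exceptional set has a power saving, so the results also hold for almost all irreducible moduli.

\subsection{General notation}
Let $q$ be a power of a prime $p$. We allow $p=2$, except when quadratic characters are involved. Write $\cM_n$, $\cS_n$ and $\cP_n$ for the sets of monic, monic square-free and monic irreducible polynomials of degree $n$ in $\F_q[T]$. A \emph{prime} is a monic irreducible polynomial, and $P$ always denotes one. We put
$$V_n=\{x\in\F_q[T]:\deg x<n\},\qquad |x|=q^{\deg x}.$$
The functions $\mu$, $\Lambda$ and $\omega$ are the M\"obius function, the von Mangoldt function and the number of distinct prime factors.

For $\theta=\sum a_iT^i\in\F_q((1/T))$ let $e(\theta)=\exp(2\pi i\,\mathrm{Tr}_{\F_q/\F_p}(a_{-1})/p)$, and let $e_F(x)=e(x/F)$. The inverse of $x$ modulo $F$ is $\ov x$, and we set $e_F(a\ov x)=0$ when $(x,F)\ne1$. For odd $q$, the Jacobi symbol is written $\jac{x}{F}$.

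The degree of the modulus is $r$. Implied constants and terms $o(r)$ may depend on $q$, on $\epsilon$, and on parameters chosen in terms of these. In all proofs we may therefore assume that $r$ is large.

\section{Results}

\subsection{Incomplete Kloosterman sums}
For $(a,F)=1$ and $c\in\F_q[T]$, define the normalized sums
$$K_n(F,a,c)=q^{-n}\max_{\theta\in\F_q((1/T))}\Big|\sum_{x\in V_n}e_F\big(a\,\ov{(c+x)}\big)e(\theta x)\Big|$$
and
$$K_n(F)=\max_{(a,F)=1}\ \max_cK_n(F,a,c).$$
The trivial bound is $K_n(F)\le1$, and completion improves on it by a power for $n\ge(1/2+\epsilon)r$. Our main result is the following.

\begin{thm}\label{thm:main}
For every $q$ and $\epsilon>0$ there is $\delta>0$ such that, whenever $n\ge(1/4+\epsilon)r$,
$$\sum_{F\in\cM_r}K_n(F)\ll q^{r-\delta r}.$$
\end{thm}

For square-free moduli we can bound the exceptional set explicitly.

\begin{thm}\label{thm:exc}
For every $q$ and $\epsilon>0$ there is $\delta>0$ such that, for $1\le n\le r$,
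$$\#\{F\in\cS_r:K_n(F)>q^{-\delta r}\}\ll q^{3r/2-2n+\epsilon r}.$$
\end{thm}

For comparison, \cite{SS3} gives $K_n(F)\ll4^rq^{-n/2}$ for each square-free $F$. This is much stronger when $q$ is very large. However, it passes the exponent $1/2$ only for $q>2^8$, and reaches $1/4$ only for $q\ge2^{16}$.

Both theorems come from a large values estimate which holds for intervals of size $|F|^\epsilon$. By a \emph{triple} we mean $(F,a,c)$, where $F\in\cS_r$, $a$ is an invertible class modulo $F$, and $c$ is any class modulo $F$. There are about $q^{3r}$ triples, and we show that essentially at most the square root of this number fail to cancel.

\begin{thm}\label{thm:large}
For every $q$ and $\epsilon>0$ there is $\delta>0$ such that, for $n\ge\epsilon r$, the number of triples with $K_n(F,a,c)>q^{-\delta r}$ is $O(q^{(3/2+\epsilon)r})$.
\end{thm}

\subsection{Kloosterman sums over irreducible polynomials}
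Theorem \ref{thm:main} supplies the Type I information needed in Vaughan's identity.

\begin{thm}\label{thm:primes}
Let $f$ be $\mu$ or $\Lambda$. For every $q$ and $\epsilon>0$ there is $\delta>0$ such that, for $(1/4+\epsilon)r\le n\le r$,
$$\sum_{F\in\cM_r}\max_{(a,F)=1}\Big|\sum_{x\in\cM_n}f(x)e_F(a\ov x)\Big|\ll q^{r+n-\delta r}.$$
\end{thm}

The average bound \cite[Theorem 2.4]{Bag} is non-trivial for $n>3r/4$, and the individual bound \cite[Theorem 2.2]{Bag} requires $n>(1/2+\epsilon)r$. Those results concern $f=\mu$ and also allow non-invertible $a$.

It follows that the inverses of irreducible polynomials of small degree are equidistributed modulo almost every prime.

\begin{cor}\label{cor:equi}
For every $q$ and $\epsilon>0$ there is $\delta>0$ with the following property. Let $(1/4+\epsilon)r\le n\le r$. For all but $O(q^{r-\delta r})$ moduli $F\in\cP_r$,
$$\sum_{\substack{x\in\cM_n,\ F\nmid x\\ a\ov x\,\in\, c+V_m\Mod F}}\Lambda(x)=q^{n+m-r}+O(q^{n-\delta r})$$
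for all $a$ coprime to $F$, all $c$ and all $m\le r$.
\end{cor}

\subsection{Character sums}
For characters on arbitrary intervals, the method of Burgess \cite{Bur} already reaches the exponent $1/4$. In this case our argument reaches every positive exponent.

\begin{thm}\label{thm:char}
For every odd $q$ and $\epsilon>0$ there is $\delta>0$ with the following property. Let $\epsilon r\le n\le r/2$. For all but $O(q^{r-2n+\epsilon r})$ moduli $F\in\cS_r$,
$$\max_c\Big|\sum_{x\in V_n}\jac{c+x}{F}\Big|\le q^{n-\delta r}.$$
\end{thm}

The maximum over $c$ is the essential point, since for $c=0$ the Riemann hypothesis suffices. For individual moduli, such a bound is given by \cite[Theorem 2.1]{SS1} when $q$ is large in terms of $\epsilon$. Theorem \ref{thm:char} holds for all $\epsilon$ over a single field.

We should be clear about the limits of these results. They give nothing new for a prescribed modulus, and our values of $\delta$ are very small. They also do not remove the condition on $q$ from the level of distribution theorems of \cite{SS1,Bag}, because the characters used there have moduli in too thin a set.

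\subsection{Outline of the method}
One large sum produces many large shorter sums through the substitution $x\mapsto y+gs$. This device is due to Vinogradov and Burgess, and was applied to Kloosterman sums by Friedlander and Iwaniec \cite{FI}. Here it turns each exceptional modulus into nearly $q^{2n}$ exceptional triples, so that Theorem \ref{thm:large} leads to the exponent $1/4$.

To prove Theorem \ref{thm:large} we take a high moment over all triples. The sums over $a$ and $c$ count the zeros modulo $F$ of a rational function $\sum\pm1/(X+s_i)$. The Riemann hypothesis for the curve defined by its numerator then gives square-root cancellation in $F$. Only curves occur, so there is no loss exponential in $r$.

The difficulty is that this curve must be absolutely irreducible. The $s_i$ have degree at most $\epsilon r$, and yet the proportion of reducible curves must not exceed about $q^{-r/2}$. This is far beyond what the large sieve gives for Hilbert's irreducibility theorem. We therefore replace the usual moment by a positive expression supported on specially chosen tuples. For these, an identity for additive polynomials forces a Newton polygon with one very long side. The tuples are constructed in Section \ref{sec:curves} and used in Section \ref{sec:large}.

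\section{Preliminaries}

\subsection{Divisors and multiplicative functions}

\begin{lem}\label{lem:div}
Let $x\ne0$ have degree $O(r)$. Then $x$ has at most $q^{o(r)}$ divisors, and $A^{\omega(x)}\le q^{o(r)}$ for each fixed $A\ge1$. Moreover, at most $q^{o(r)}$ non-zero polynomials of degree $O(r)$ have all their prime factors dividing $x$.
\end{lem}

\begin{proof}
The first claim is the divisor bound \cite[Lemma 1]{CS}, and it implies the second. For any fixed $\sigma>0$, the last count is
$$\ll q^{O(\sigma r)}\prod_{P\mid x}(1-|P|^{-\sigma})^{-1}\le q^{O(\sigma r)+o(r)}.\qedhere$$
\end{proof}

The next lemma is a form of the classical deduction of the Lindel\"of hypothesis from the Riemann hypothesis.

\begin{lem}\label{lem:euler}
Let $Z$ be square-free of degree $O(r)$, and let $f$ be a multiplicative function on monic square-free polynomials. Suppose that $|f(P)|\le|P|$ for $P\mid Z$, that $f(P)\ll1$ for $P\nmid Z$, and that
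$$\sum_{P\in\cP_j,\ P\nmid Z}f(P)\ll rq^{j/2}\qquad(1\le j\le r).$$
Then
$$\sum_{F\in\cS_r}f(F)\ll|Z|^{1/2}q^{r/2+o(r)}.$$
\end{lem}

\begin{proof}
The sum is the coefficient of $u^r$ in $\prod_{\deg P\le r}(1+f(P)u^{\deg P})$. Fix $0<\sigma<1$ and take $|u|=q^{-1/2-\sigma}$. The primes dividing $Z$ contribute a factor of size at most $2^{\omega(Z)}|Z|^{1/2}$.

For the other primes we use $|1+z|\le\exp(\mathrm{Re}\,z+|z|^2/2)$. The quadratic terms sum to $O_\sigma(1)$. The linear terms sum to
$$\ll\sum_{j\ge1}\min(q^j,rq^{j/2})\,q^{-j/2-j\sigma}\le r^{1-\sigma}\sum_{j\ge1}q^{-j\sigma/2}\ll_\sigma r^{1-\sigma}.$$
Cauchy's inequality bounds the coefficient by $|Z|^{1/2}q^{r/2+\sigma r+o(r)}$, and $\sigma$ is arbitrary.
\end{proof}

\subsection{The bounds of Weil and Deligne}

\begin{lem}\label{lem:weil}
Let $N_0\in\F_q[T,X]$ be absolutely irreducible, with $1\le\deg_XN_0\ll1$ and $\deg_TN_0\ll r$. For $j\ge1$, the number of zeros of $N_0$ in $\F_{q^j}^2$ is $q^j+O(rq^{j/2})$.
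\end{lem}

\begin{proof}
The number of $\F_{q^j}$-points on an absolutely irreducible projective curve of arithmetic genus $g$ differs from $q^j+1$ by at most $2gq^{j/2}$; see \cite{AP}. The closure of our curve in $\mathbb P^1\times\mathbb P^1$ has arithmetic genus $O(r)$, and it has $O(r)$ points at infinity.
\end{proof}

The following lemma is needed only for Theorem \ref{thm:char}.

\begin{lem}\label{lem:deligne}
Let $q$ be odd and $1\le h\ll1$. Let $s_1,s_1',\dots,s_h,s_h'\in\F_q[T]$ be distinct, of degree $O(r)$. Suppose that modulo some prime $\pi$ we have $s_i\equiv s_i'$ for each $i$, while $s_1,\dots,s_h$ are pairwise incongruent. Put
$$D_0(T,X)=\prod_{i=1}^h(X+s_i)(X+s_i'),$$
and let $U\subset\mathbb A^1$ be the open set of $t$ for which $D_0(t,X)$ has distinct roots. If $\chi$ is the quadratic character of $\F_{q^j}$, then
$$\sum_{t\in U(\F_{q^j})}\ \sum_{c\in\F_{q^j}}\chi(D_0(t,c))\ll rq^j.$$
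\end{lem}

\begin{proof}
Let $\cG$ be the lisse $\mathbb Q_2$-sheaf on $U$ given by $H^1$ of the smooth projective curves $y^2=D_0(t,X)$. It has rank $2h-2$, is pure of weight $1$, and is geometrically self-dual. The inner sum is $-\mathrm{Tr}(\mathrm{Frob}_t\mid\cG)+O(1)$.

All branch points of these curves are rational, so the $2$-torsion of their Jacobians is constant. The monodromy group of $\cG$ is therefore a pro-$2$ group, and $\cG$ is tame.

Modulo $\pi$, the curve is a union of two smooth rational curves crossing transversally. For a semistable curve, the inertia invariants in $H^1$ of the generic fibre equal $H^1$ of the special fibre \cite[Exp.~IX]{SGA}, and here this space has weight $0$. The invariants of geometric monodromy form a geometrically constant subsheaf of $\cG$ of weight $1$, which lies in the inertia invariants at $\pi$. This subsheaf is thus zero, and self-duality gives $H^2_c(U_{\ov\F_q},\cG)=0$.

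Also $H^0_c=0$, since $U$ is affine. As $U$ omits $O(r)$ geometric points, the Euler--Poincar\'e formula \cite[Ch.~2]{Katz} gives $\dim H^1_c\ll r$. The weights of $H^1_c$ are at most $2$ by \cite[Theorem 3.3.1]{Del}. The trace formula completes the proof.
\end{proof}

\subsection{Additive energy of modular inversions}
Let $E_{F,\ell}(m)$ be the number of solutions of
$$\ov{x_1}+\dots+\ov{x_\ell}\equiv\ov{x_{\ell+1}}+\dots+\ov{x_{2\ell}}\Mod F$$
with $x_i\in\cM_m$ coprime to $F$. The following is essentially \cite[Lemma 3.15]{Bag}, which goes back to \cite{Kar,FS}. We recall the proof to show that $q$ may be even.

\begin{lem}\label{lem:energy}
For fixed $\ell$ and $m\le r$,
$$\sum_{F\in\cM_r}E_{F,\ell}(m)\le\big(q^{r+\ell m}+q^{2\ell m}\big)q^{o(r)}.$$
\end{lem}

\begin{proof}
If the two sums of reciprocals agree in $\F_q(T)$, then every prime dividing one $x_i$ divides another. Hence $x_1\cdots x_{2\ell}$ is square-full. There are $O(q^{j/2})$ monic square-full polynomials of degree $j$, so there are at most $q^{\ell m+o(r)}$ such tuples. For any other tuple, $F$ divides a non-zero polynomial of degree $O(r)$, which leaves at most $q^{o(r)}$ moduli.
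\end{proof}

\subsection{A probabilistic lemma}

\begin{lem}\label{lem:order}
Let $w_1,\dots,w_k$ be independent random variables, and let $0<\kappa\le1$. For each $i$, let $\cE_i^-$ be an event determined by $w_1,\dots,w_i$, and let $\cE_i^+$ be an event determined by $w_i,\dots,w_k$. Suppose that both have probability at most $\kappa$ whenever all variables other than $w_i$ are fixed. Then $\bigcap_i(\cE_i^-\cup\cE_i^+)$ has probability at most $2^{k+1}\kappa^{k/2}$.
\end{lem}

\begin{proof}
For one of the two signs, at least $k/2$ of the events with that sign occur. Fix the sign and the set of indices. Reveal the variables in increasing order for the sign $-$, and in decreasing order for the sign $+$. Each chosen index then contributes a factor of at most $\kappa$.
\end{proof}

\section{A family of irreducible curves}\label{sec:curves}

\subsection{The construction}
Fix $0<\gamma<1$ and put
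$$d=\lfloor\gamma r\rfloor,\qquad J=\lceil3/\gamma\rceil,\qquad E=2pJ,$$
so that $Jd\ge2r$. Fix a power $k$ of $q$ with $k\ge40E^3$, and let $B=V_{\log_qk}$. This is an $\F_q$-vector space with $k$ elements, which we order arbitrarily. Let $\pi\in\cP_d$. All estimates below are uniform in $\pi$. Since $r$ is large, the elements of $B$ are distinct modulo $\pi$.

Choose independently and uniformly at random three vectors $v,w,w'\in V_d^B$ and a polynomial
$$\rho(X)=\sum_{j=0}^{J-1}\rho_jX^{pj},\qquad\rho_j\in\F_q[T]/(\pi).$$
Define $v'\in V_d^B$ by $v_b'\equiv v_b+\rho(-b)\Mod\pi$, and set
\begin{equation}\label{eq:nodes}
s_b=b+\pi v_b+\pi^2w_b,\qquad s_b'=b+\pi v_b'+\pi^2w_b'\qquad(b\in B).
\end{equation}
We call these $2k$ elements of $V_{3d}$ the \emph{nodes}. They are regarded as an indexed family, so $s_b$ and $s_b'$ count as different nodes even if their values agree. With $u_b=(s_b'-s_b)/\pi$, put
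$$D(X)=\prod_{b\in B}(X+s_b)(X+s_b'),\qquad N(X)=\sum_{b\in B}\frac{u_bD(X)}{(X+s_b)(X+s_b')}.$$
Both lie in $\F_q[T][X]$, and
\begin{equation}\label{eq:ND}
\frac{\pi N(X)}{D(X)}=\sum_{b\in B}\Big(\frac1{X+s_b}-\frac1{X+s_b'}\Big).
\end{equation}

Suppose that $\rho\ne0$. Let $Z$ be the product of the primes modulo which every $s_b$ is congruent to another node. Since $\deg\rho<k$, some $s_b$ differs from $s_b'$, and hence from all the other nodes. So this product is finite, and its prime factors have degree less than $3d$. Clearly $\pi\mid Z$. Moreover, $\pi N(-s_b)$ is the product of $s-s_b$ over all other nodes $s$. Therefore
\begin{equation}\label{eq:content}
\text{every prime dividing all coefficients of $N$ divides $Z$.}
\end{equation}

We call the nodes \emph{good} if the following two conditions hold.
\begin{itemize}
\item[(G1)] We have $\rho\ne0$ and $\deg Z\le3d$.
\item[(G2)] We have $N=N_0N_1$, where $N_0\in\F_q[T,X]$ is absolutely irreducible with $\deg_XN_0\ge2$, and $N_1$ is the product of a non-zero element of $\F_q[T]$ and some factors $X+s$ with $s$ a node.
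\end{itemize}

\begin{lem}\label{lem:good}
The nodes are good with probability $1-O(q^{-2r})$.
\end{lem}

The proof occupies the rest of this section.

\subsection{Primes of bad reduction}
The probability that $\rho=0$ is $q^{-Jd}\le q^{-2r}$. Suppose that $\rho\ne0$ and $\deg Z>3d$. Multiplying together prime factors of $Z/\pi$, we find a monic divisor $Y$ of $Z/\pi$ with $2d<\deg Y\le5d$.

Fix a square-free $Y$ of such a degree, coprime to $\pi$, and fix $v,w',\rho$. Let $\cE_b^-$ be the event that
$$\deg\gcd\Big(Y,\ \prod_{b_1\in B}(s_b-s'_{b_1})\prod_{b_1<b}(s_b-s_{b_1})\Big)\ge d.$$
Let $\cE_b^+$ be the same event with the product replaced by $\prod_{b_1>b}(s_b-s_{b_1})$. If $Y\mid Z$, then one of these two events occurs for each $b$.

Once the other nodes are fixed, either event puts $s_b$ in one of at most $(2k+1)^{\omega(Y)}$ residue classes, each to a modulus of degree at least $d$ coprime to $\pi$. Each class allows at most one value of $w_b$. So Lemma \ref{lem:order} applies with $\kappa=q^{-d+o(r)}$. Summing over $Y$, we find that (G1) fails with probability at most
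$$q^{-2r}+q^{5d-kd/2+o(r)}\ll q^{-2r}.$$

\subsection{A large irreducible factor}
We first compute $N$ modulo $\pi$. The polynomial $L(X)=\prod_{b\in B}(X+b)$ is $\F_q$-linear, and its linear coefficient $\lambda=\prod_{b\ne0}b$ is invertible modulo $\pi$. Fix $b\in B$ and write $y=X+b$. Then
$$L(X)^2=L(y)^2=\lambda^2y^2+O(y^4),\qquad\rho(X)=\rho(-b)+O(y^2).$$
The first expansion holds because $L(y)=\lambda y+O(y^q)$, and for $q=2$ the cross term in the square vanishes. The second holds because $\rho$ is a polynomial in $X^p$.

Thus the principal part of $\lambda^2\rho/L^2$ at $-b$ is $\rho(-b)/(X+b)^2$. Since $\deg\rho<2k$, we have
$$\sum_{b\in B}\frac{\rho(-b)}{(X+b)^2}=\frac{\lambda^2\rho(X)}{L(X)^2}$$
over $\F_q[T]/(\pi)$. As $u_b\equiv\rho(-b)$ and $D\equiv L^2$ modulo $\pi$, it follows that
\begin{equation}\label{eq:modpi}
N(X)\equiv\lambda^2\rho(X)\Mod\pi.
\end{equation}

Next we examine the top coefficients of $N$ modulo $\pi^2$. Expand
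$$\frac{N(X)}{D(X)}=\sum_{j\ge0}m_jX^{-j-2},\qquad m_j=\sum_{b\in B}u_b\sum_{i=0}^j(-s_b)^i(-s_b')^{j-i}.$$
For fixed $v,w,\rho$ we have
$$m_j\equiv m_j^0+\pi(j+1)\sum_{b\in B}w_b'(-b)^j\Mod{\pi^2},$$
where $m_j^0$ does not depend on $w'$. For $j=0,p,\dots,p(J-1)$ we have $j+1=1$ in $\F_q$. The corresponding $J$ linear forms in $w'$ are independent modulo $\pi$, because a non-zero polynomial of degree less than $k$ cannot vanish at $k$ points. Hence, with probability at least $1-2q^{-Jd}$,
\begin{equation}\label{eq:generic}
\rho\ne0\quad\text{and}\quad\pi^2\nmid m_j\text{ for some }j\le p(J-1).
\end{equation}

Assume \eqref{eq:generic}, and let $j$ be the least index with $\pi^2\nmid m_j$. Put $i=2k-2-j$ and $t=\deg\rho$, so that
$$i-t\ge2k-2-2p(J-1)>2k-E>k.$$
Since $D$ is monic of degree $2k$, the choice of $j$ and \eqref{eq:modpi} show that the coefficient of $X^l$ in $N$ has $\pi$-adic valuation
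$$\begin{cases}0,&l=t,\\ \text{at least }1,&t<l<i,\\ 1,&l=i,\\ \text{at least }2,&i<l\le2k-2.\end{cases}$$
As $2(i-t)>2k-2-t$, the segment from $(t,0)$ to $(i,1)$ is a side of the Newton polygon of $N$.

Let $\tau\in\ov\F_q$ be a root of $\pi$. Then $\pi$ is a uniformizer of $\ov\F_q((T-\tau))$, and $N$ has a root of valuation $-1/(i-t)$ over this field. That root has degree at least $i-t$ over $\ov\F_q(T)$. So $N$ has an irreducible factor $N_0\in\ov\F_q[T,X]$ with $\deg_XN_0>2k-E$.

This degree exceeds half that of $N$, so $N_0$ is unique up to a scalar. After scaling one coefficient to be $1$, it is fixed by Galois conjugation and lies in $\F_q[T,X]$. We have shown that \eqref{eq:generic} implies
$$N=N_0N_1,\qquad N_0\text{ absolutely irreducible},\qquad\deg_XN_1<E.$$

\subsection{Factors of small degree}
Suppose that \eqref{eq:generic} holds and (G2) fails. Then $N$ has an irreducible factor $C\in\F_q[T,X]$ such that
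\begin{equation}\label{eq:C}
1\le\deg_XC<E,\qquad C(-s)\ne0\text{ for every node }s.
\end{equation}
Write $c_0\in\F_q[T]$ for its leading coefficient in $X$.

We first count the possible $C$. Let $l$ be the least index with $m_l\ne0$, so that $l+2\le E$ by \eqref{eq:generic}. The leading coefficient of $N$ is $m_l$, and the coefficient of $X^{2k-2-h}$ has degree at most $3d(h+1)$. Extending $|\cdot|$ to an algebraic closure of $\F_q(T)$, we see that every root $\xi$ of $N$ satisfies
$$|\xi|\le\max_{h>l}q^{3d(h+1)/(h-l)}\le q^{3dE}.$$
Also $c_0\mid m_l$, so $\deg c_0\le3dE$. All coefficients of $C$ therefore have degree at most $3dE^2$. Thus $C$ belongs to a set of at most $q^{4E^3d}$ polynomials, and this set does not depend on the nodes.

Fix $C$ in this set. When $C(-s_b)\ne0$, let $Y_b$ be the product of the primes that divide $C(-s_b)$ but not $\pi c_0$. Suppose that $C\mid N$ and that \eqref{eq:C} holds. We claim that every prime $P\mid Y_b$ divides $C(-s)$ for another node $s$.

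Indeed, extend the $P$-adic absolute value to the splitting field of $C$. The roots of $C$ are integral, and one of them, say $\xi$, has $|\xi+s_b|_P<1$. The right side of \eqref{eq:ND} is defined and vanishes at $X=\xi$. So another node $s$ has $|\xi+s|_P<1$, which proves the claim. This is a variant of Karatsuba's argument in Lemma \ref{lem:energy}.

Now fix $v,w',\rho$. Let $H_b^-$ be the product of the non-zero values $C(-s)$, as $s$ runs over all the nodes $s'_{b_1}$ and the nodes $s_{b_1}$ with $b_1<b$. Let $H_b^+$ be the analogous product over the nodes $s_{b_1}$ with $b_1>b$. Let $\cE_b^\pm$ be the event that $C(-s_b)\ne0$ and
$$\deg Y_b<d/2\qquad\text{or}\qquad\deg\gcd(Y_b,H_b^\pm)\ge d/4.$$
By the claim, if $C\mid N$ and \eqref{eq:C} holds, then $\cE_b^-\cup\cE_b^+$ occurs for every $b$.

We bound the probability of $\cE_b^\pm$ with the other nodes fixed. In the first alternative there are $O(q^{d/2})$ choices of $Y_b$. By Lemma \ref{lem:div}, each leaves at most $q^{o(r)}$ values of $C(-s_b)$, and each value arises from fewer than $E$ choices of $w_b$. This has probability at most $q^{-d/2+o(r)}$.

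In the second alternative there are at most $q^{o(r)}$ choices for the greatest common divisor. The polynomial $C$ has at most $q^{o(r)}$ roots modulo each of them, and each root accounts for a proportion at most $q^{-d/4}$ of the values of $w_b$.

Lemma \ref{lem:order} therefore applies with $\kappa=q^{-d/4+o(r)}$. Summing over $C$, the probability that \eqref{eq:generic} holds and (G2) fails is at most
$$q^{4E^3d-kd/8+o(r)}\le q^{-E^3d+o(r)}\ll q^{-2r}.$$
This proves Lemma \ref{lem:good}.\qed

\section{Large values}\label{sec:large}

We keep the notation of Section \ref{sec:curves}. A \emph{pair} means $(F,c)$, where $F\in\cS_r$ and $c$ is a class modulo $F$. Every statement about pairs or Jacobi symbols assumes that $q$ is odd.

\subsection{Cancellation over the modulus}
For monic square-free $F$, put
$$\Theta(F)=\sum_{\substack{a\Mod F\\(a,F)=1}}\ \sum_{c\Mod F}e_F\big(a\pi N(c)\ov{D(c)}\big),\qquad\Theta^*(F)=\sum_{c\Mod F}\jac{D(c)}F,$$
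where the terms with $(D(c),F)\ne1$ are zero. Both functions are multiplicative by the Chinese remainder theorem.

\begin{lem}\label{lem:theta}
If the nodes are good, then
$$\sum_{F\in\cS_r}\Theta(F)\ll q^{3r/2+2d},\qquad\sum_{F\in\cS_r}\Theta^*(F)\ll q^{r+2d}.$$
\end{lem}

\begin{proof}
Let $f(F)=\Theta(F)/|F|$, so that $|f(P)|\le|P|$ for every $P$. Suppose that $P\nmid Z$. Summing over $a$, and using (G2) and \eqref{eq:content}, we obtain
$$f(P)=\nu(P)-1+O(1/|P|),$$
where $\nu(P)$ counts the classes $c$ modulo $P$ with $N_0(c)\equiv0$ and $D(c)\not\equiv0$. Since $N_0$ is primitive as a polynomial in $X$, we have $\nu(P)\le2k$.

We compare $\sum\nu(P)$ with the number of zeros $(t,c)\in\F_{q^j}^2$ of $N_0$. For each node $s$, the polynomial $N_0(T,-s)$ is non-zero of degree $O(r)$. So $O(r)$ of these zeros lie on $D=0$. Also $O(r)$ of them have $Z(t)=0$, and $O(q^{j/2})$ have $\F_q(t)\ne\F_{q^j}$. Lemma \ref{lem:weil} now gives
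$$j\sum_{P\in\cP_j,\ P\nmid Z}\nu(P)=q^j+O(rq^{j/2}).$$
The same formula holds with $1$ in place of $\nu(P)$. Thus $f$ satisfies the hypotheses of Lemma \ref{lem:euler}, and the first bound follows from $\deg Z\le3d$.

For the second bound, let $f(F)=\Theta^*(F)/|F|^{1/2}$. If $P\nmid Z$, then $D$ has a simple root modulo $P$, so $f(P)\ll1$ by Weil's bound.

Let $D_0$ be the product of $(X+s_b)(X+s_b')$ over those $b$ with $s_b\ne s_b'$. This product is non-empty by (G1), and Lemma \ref{lem:deligne} applies to it. Since $D/D_0$ is the square of a monic polynomial, replacing $D$ by $D_0$ changes $\Theta^*(P)$ by $O(1)$. For $t\in U(\F_{q^j})$, the inner sum in Lemma \ref{lem:deligne} is $O(q^{j/2})$. There are $O(r+q^{j/2})$ elements $t\in\F_{q^j}$ which lie outside $U$, are roots of $Z$, or lie in a proper subfield containing $\F_q$. Hence
$$\sum_{P\in\cP_j,\ P\nmid Z}\Theta^*(P)\ll rq^j,$$
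and we conclude by Lemma \ref{lem:euler} as before.
\end{proof}

\subsection{Passing to the chosen tuples}
We next show that the nodes, although they form a very special family, detect every large sum.

\begin{lem}\label{lem:large}
Let $\eta=q^{-d/(4k)}$, and let $\beta_s$, for $s\in V_{3d}$, be complex numbers with $|\beta_s|\le1$. The number of triples with
$$\Big|\sum_{s\in V_{3d}}\beta_se_F\big(a\,\ov{(c+s)}\big)\Big|\ge\eta q^{3d}$$
is $O(q^{3r/2+3d})$. The number of pairs with
$$\Big|\sum_{s\in V_{3d}}\beta_s\jac{c+s}F\Big|\ge\eta q^{3d}$$
is $O(q^{r+3d})$.
\end{lem}

\begin{proof}
Let $G$ be any function on $V_{3d}$ with $|G|\le1$, and let $M$ be its mean. For $\pi\in\cP_d$, let $M(\pi,z)$ be its mean on the class of $z$ modulo $\pi$.

The spaces of mean-zero functions of $s$ modulo $\pi$, for distinct $\pi\in\cP_d$, are pairwise orthogonal on $V_{3d}$. Bessel's inequality therefore gives the large sieve estimate
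$$\sum_{\pi\in\cP_d}q^{-d}\sum_{z\in V_d}|M(\pi,z)-M|^2\le1.$$
Put $\Xi(\pi,z)=\prod_{b\in B}M(\pi,z+b)$. Then
$$|\Xi(\pi,z)-M^k|\le\sum_{b\in B}|M(\pi,z+b)-M|.$$
The average of the right side over $\pi\in\cP_d$ and $z\in V_d$ is at most $k(\#\cP_d)^{-1/2}\ll d^{1/2}q^{-d/2}$. If $|M|\ge\eta$, then $|M|^k\ge q^{-d/4}$, and so
\begin{equation}\label{eq:lower}
\frac1{q^d\,\#\cP_d}\sum_{\pi\in\cP_d}\sum_{z\in V_d}|\Xi(\pi,z)|^2\ge\tfrac14q^{-d/2}.
\end{equation}

Now fix $\pi$ and $z$. As $v_b$ and $w_b$ vary, $z+s_b$ runs once through the elements of $V_{3d}$ congruent to $z+b$. Thus $\Xi(\pi,z)=\E_vA(v)$, where
$$A(v)=\E_w\prod_{b\in B}G(z+s_b).$$
Regard $v$ as a vector over $\F_q[T]/(\pi)$. The vectors $\widetilde\rho=(\rho(-b))_{b\in B}$ form a subspace. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\begin{aligned}
|\Xi(\pi,z)|^2&\le\E_v\big|\E_\rho A(v+\widetilde\rho)\big|^2=\E_{v,\rho}A(v)\ov{A(v+\widetilde\rho)}\\
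&=\E\prod_{b\in B}G(z+s_b)\ov{G(z+s_b')}.
\end{aligned}
\end{equation}
Here the bars denote complex conjugation, and the last expectation is over the nodes \eqref{eq:nodes}.

Take $G(s)=\beta_se_F(a\,\ov{(c+s)})$, and sum \eqref{eq:CS} over all triples. Use \eqref{eq:ND} and replace $c+z$ by $c$. Since the weights do not depend on the triple,
$$\sum_{(F,a,c)}|\Xi(\pi,z)|^2\le\E\Big|\sum_{F\in\cS_r}\Theta(F)\Big|\ll q^{3r/2+2d}+q^{3r}q^{-2r},$$
by Lemmas \ref{lem:good} and \ref{lem:theta}. This is uniform in $\pi$ and $z$, and comparison with \eqref{eq:lower} gives the first claim.

For the second claim take $G(s)=\beta_s\jac{c+s}F$. The same argument with $\Theta^*$ gives $\sum_{(F,c)}|\Xi(\pi,z)|^2\ll q^{r+2d}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}
Let $g\ne0$ be coprime to $F$, with $m+\deg g\le n$. For $s\in V_m$, translation by $gs$ permutes $V_n$. Averaging over $s$ gives
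\begin{equation}\label{eq:shift}
K_n(F,a,c)\le q^{-n}\sum_{y\in V_n}K_m\big(F,a\ov g,(c+y)\ov g\big).
\end{equation}

We may assume that $\epsilon<1$, and we take $\gamma=\epsilon/7$. The functions $s\mapsto e(\theta s)$ are characters of $V_{3d}$, so there are at most $q^{3d}$ of them. By Lemma \ref{lem:large}, the set $\cT$ of triples with $K_{3d}(F,a,c)\ge\eta$ has size $O(q^{3r/2+6d})$.

Suppose that $K_n(F,a,c)\ge2\eta$. By \eqref{eq:shift} with $g=1$ and $m=3d$, we have $(F,a,c+y)\in\cT$ for at least $\eta q^n$ values of $y\in V_n$. For each fixed $y$, exactly $\#\cT$ triples satisfy $(F,a,c+y)\in\cT$. So the number of triples with $K_n(F,a,c)\ge2\eta$ is at most
$$\eta^{-1}\#\cT\ll q^{3r/2+7d}\le q^{(3/2+\epsilon)r}.$$
The theorem follows with $\delta=\gamma/(5k)$.\qed

\medskip

The normalized character sums
$$Q_n(F,c)=q^{-n}\Big|\sum_{x\in V_n}\jac{c+x}F\Big|$$
satisfy, under the same conditions on $g$,
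\begin{equation}\label{eq:shift2}
Q_n(F,c)\le q^{-n}\sum_{y\in V_n}Q_m\big(F,(c+y)\ov g\big).
\end{equation}
Repeating the argument with the second part of Lemma \ref{lem:large} gives the following.

\begin{lem}\label{lem:largechar}
For every odd $q$ and $\epsilon>0$ there is $\delta>0$ such that, for $n\ge\epsilon r$, the number of pairs with $Q_n(F,c)>q^{-\delta r}$ is $O(q^{(1+\epsilon)r})$.
\end{lem}

\section{Applications}

\subsection{Proof of Theorem \ref{thm:exc}}
We may assume that $\epsilon\le1/2$, and that $n>r/4$ since otherwise the bound is trivial. Put $m=\lceil\epsilon r/4\rceil$. Let $\delta_0$ be given by Theorem \ref{thm:large} with $\epsilon/4$ in place of $\epsilon$. Decreasing it if necessary, we assume that $\delta_0\le\epsilon/8$.

Suppose that $K_n(F,a,c)>2q^{-\delta_0r}$ for some $a$ and $c$. There are $\gg q^{n-m}/r$ primes $g\in\cP_{n-m}$ not dividing $F$. For each of them, \eqref{eq:shift} provides at least $q^{n-\delta_0r}$ values of $y\in V_n$ with
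$$K_m\big(F,a\ov g,(c+y)\ov g\big)>q^{-\delta_0r}.$$
These triples are distinct. Indeed, since $n\le r$, the class $a\ov g$ determines $g$, and then $(c+y)\ov g$ determines $y$. By Theorem \ref{thm:large}, the number of such $F$ is
$$\ll rq^{(3/2+\epsilon/4+\delta_0)r+m-2n}\ll q^{3r/2-2n+\epsilon r}.$$
We may take $\delta=\delta_0/2$.\qed

\subsection{Proof of Theorem \ref{thm:main}}
We may assume that $\epsilon\le1/4$. Write $F=F_1F_2$ with $F_1$ square-free, $F_2$ square-full and $(F_1,F_2)=1$. Put $j=\deg F_2$. There are $O(q^{j/2})$ choices of $F_2$ for each $j$, so the moduli with $j>\epsilon r/4$ contribute $O(q^{r-\epsilon r/8})$.

Suppose that $j\le\epsilon r/4$. By the Chinese remainder theorem, $e_F(a\,\ov{(c+x)})$ is a product of two similar factors, to the moduli $F_1$ and $F_2$. Write $x=x_0+F_2y$ with $x_0\in V_j$ and $y\in V_{n-j}$. The second factor depends only on $x_0$. The first has the form $e_{F_1}(a'\,\ov{(c'+y)})$ with $(a',F_1)=1$.

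Put $n_1=\lceil(1/4+\epsilon/2)r\rceil$, so that $n_1\le\min(n-j,r-j)$. Using also \eqref{eq:shift} with $g=1$, we obtain
$$K_n(F)\le K_{n-j}(F_1)\le K_{n_1}(F_1).$$
Apply Theorem \ref{thm:exc} in degree $r-j$, with $\epsilon/2$ in place of $\epsilon$. The exceptional set has size $O(q^{r-j-\epsilon r/2})$, and therefore
$$\sum_{F_1\in\cS_{r-j}}K_{n_1}(F_1)\ll q^{r-j-\delta r}$$
for some $\delta>0$ depending only on $q$ and $\epsilon$. Summing over $F_2$ finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:primes}}
Put $u=\lfloor\epsilon r/4\rfloor$. Let the subscripts $\le$ and $>$ denote restriction to degree at most $u$ and greater than $u$. Vaughan's identities \cite[Propositions 13.4 and 13.5]{IK}, for convolution over monic polynomials, read
\begin{align*}
\Lambda&=\Lambda_\le+\mu_\le*\deg-\mu_\le*\Lambda_\le*1+\mu_>*(\Lambda_>*1),\\
\mu&=2\mu_\le-\mu_\le*\mu_\le*1+\mu_>*(\mu_>*1).
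\end{align*}
They express our inner sum through $O(r)$ sums
$$\sum_{x\in\cM_j}\ \sum_{y\in\cM_{n-j}}\alpha_x\beta_ye_F(a\,\ov{xy}),$$
whose coefficients do not depend on $F$ or $a$. In each of these, either $j\le2u$ and $\beta_y$ is constant, or $u<j<n-u$. At the cost of a factor $q^{o(r)}$, we may assume that the coefficients are bounded by $1$.

In the first case, $\cM_{n-j}=T^{n-j}+V_{n-j}$, so the sum is at most $q^nK_{n-j}(F)$. Since $n-j\ge(1/4+\epsilon/2)r$, Theorem \ref{thm:main} gives an acceptable total over $F$.

In the second case we argue as in \cite{FS,Irv,Bag}. Put $\ell=\lceil4/\epsilon\rceil$, so that $\ell(n-j)\ge r$. For fixed $F$ and $a$, the classes $a\ov x$ with $x\in\cM_j$ coprime to $F$ are distinct, because $j<r$. By H\"older's inequality, orthogonality and Lemma \ref{lem:energy},
\begin{align*}
\sum_{F\in\cM_r}&\max_{(a,F)=1}\sum_{x\in\cM_j}\Big|\sum_{y\in\cM_{n-j}}\beta_ye_F(a\,\ov{xy})\Big|\\
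&\le q^{(r+j)(1-1/2\ell)}\Big(q^r\sum_{F\in\cM_r}E_{F,\ell}(n-j)\Big)^{1/2\ell}\le q^{r+n-j/2\ell+o(r)}.
\end{align*}
This is also acceptable, since $j>\epsilon r/4$.\qed

\subsection{Proof of Corollary \ref{cor:equi}}
Let $2\delta$ be the exponent in Theorem \ref{thm:primes}, which we may assume is less than $1/4$. Outside a set of $O(q^{r-\delta r})$ moduli, the maximum in that theorem is at most $q^{n-\delta r}$. The indicator function of the image of $V_m$ modulo $F$ is
$$z\longmapsto q^{m-r}\sum_{h\in V_{r-m}}e_F(hz).$$
Insert this with $z=a\ov x-c$. The term $h=0$ gives $q^{m-r}(q^n+O(r))$. For every other $h$, the numerator $ah$ is invertible modulo the prime $F$, so these terms contribute at most $q^{n-\delta r}$ in total.\qed

\subsection{Proof of Theorem \ref{thm:char}}
Put $m=\lceil\epsilon r/4\rceil$, and let $\delta_0\le\epsilon/8$ be given by Lemma \ref{lem:largechar} with $\epsilon/4$ in place of $\epsilon$. Suppose that $Q_n(F,c)>2q^{-\delta_0r}$. Let $\Gamma$ be the number of $g\in\cP_{n-m}$ not dividing $F$, so that $q^{n-m}/r\ll\Gamma\le q^{n-m}$. By \eqref{eq:shift2}, at least $\Gamma q^{n-\delta_0r}$ choices of $(g,y)$ satisfy
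$$Q_m\big(F,(c+y)\ov g\big)>q^{-\delta_0r}.$$

As in Burgess's method, we count the coincidences
$$(c+y)\ov g\equiv(c+y')\ov{g'}\Mod F.$$
If $g=g'$, then $y=y'$. If $g\ne g'$, then $yg'-y'g$ has degree less than $r$ and is congruent to $c(g-g')$, so it is determined by $g$ and $g'$. This fixes $y$ modulo $g$ and leaves at most $q^m$ choices of $(y,y')$. There are thus at most $\Gamma q^n+\Gamma^2q^m\le2\Gamma q^n$ coincidences.

By the Cauchy--Schwarz inequality, $F$ occurs in at least $\frac12\Gamma q^{n-2\delta_0r}$ of the pairs counted by Lemma \ref{lem:largechar}. The number of such $F$ is therefore
$$\ll rq^{(1+\epsilon/4+2\delta_0)r+m-2n}\ll q^{r-2n+\epsilon r},$$
and we may take $\delta=\delta_0/2$.\qed

\end{document}
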